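\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\F}{\mathcal F}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newcommand{\bW}{\mathbf W}
\newcommand{\oX}{\overline{\mathbf X}}
\newcommand{\oa}{\overline{\bm\alpha}}
\newcommand{\vd}{V_{\mathrm{dist}}}
\newcommand{\sA}{\mathcal A}
\newcommand{\ad}{\mathcal A_{\mathrm{dist}}}

\title[The sharp convexity threshold for distributed controls]{The sharp convexity threshold for approximately optimal distributed stochastic controls}
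\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jackson and Lacker proved that, for convex costs, the gap between the distributed and full-information values of an $n$-agent control problem is $O(\rho)$, where $\rho$ is the normalized sum of the squared cross-derivatives of the costs. We determine how far convexity can be relaxed when no structure is imposed on the interaction. The semiconvexity constants of the costs define an explicit critical horizon $T_*$, which is infinite in the convex case. For $T<T_*$ the gap is $O(\rho)$. Our constant is the best possible for quadratic Lagrangians, and in general it grows linearly, rather than exponentially, with the upper curvature of the costs. For $T=T_*$ and Lipschitz costs the sharp order is $\rho\log(1/\rho)$, or $\sqrt\rho$ if the initial states are random. For every $T>T_*$ there are smooth Lipschitz costs with $\rho=O(1/n)$ whose gap stays bounded away from zero.
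\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Suppose that $n$ agents steer the $\R^d$-valued states
\[
X^i_t=\xi^i+\int_0^t\alpha^i_s\,ds+W^i_t,\qquad 0\le t\le T,
\]
where the initial states $\xi^i$ and the Brownian motions $W^i$ are all independent. With $\bX=(X^1,\dots,X^n)$, their shared cost is
\[
J(\bm\alpha)=\E\bigg[\int_0^T\Big(\frac1n\sum_{i=1}^nL^i(X^i_t,\alpha^i_t)+F(\bX_t)\Big)dt+G(\bX_T)\bigg].
\]
Let $V$ be the infimum of $J$ over \emph{full-information controls}, for which every agent sees the whole system. Let $\vd\ge V$ be the infimum over \emph{distributed controls}, for which each agent sees only itself. The strength of the interaction is measured by
\begin{equation}\label{rho}
\rho:=n\sum_{i\ne j}\big(\|D_{ij}F\|_\infty^2+\|D_{ij}G\|_\infty^2\big),
\end{equation}
which is $O(1/n)$ for smooth mean field costs.

The main theorem of Jackson and Lacker \cite[Theorem 4.5]{JL} gives
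\begin{equation}\label{JLbound}
\vd-V\le C\rho
\end{equation}
when the costs are convex, $L^i$ is strongly convex in the control, and the initial laws satisfy a Poincar\'e inequality. The constant is free of $n$, but for general $L^i$ it is exponential in $T$ and in the upper bounds on the Hessians of the costs. The aim of this paper is to find the exact range of semiconvex costs for which an estimate of this kind holds, and the best estimate in that range.

\subsection{Near-optimality of distributed controls}

Assume that $L^i(x,a)-\frac\kappa2|a|^2$ is convex, and that $nD^2F\ge-\lambda_FI$ and $nD^2G\ge-\lambda_GI$, where $\kappa>0$ and $\lambda_F,\lambda_G\ge0$. Define
\begin{equation}\label{Tstar}
T_*:=\sqrt{\frac{\kappa}{\lambda_F}}\,\arctan\frac{\sqrt{\kappa\lambda_F}}{\lambda_G}.
\end{equation}
This is read as $\kappa/\lambda_G$ if $\lambda_F=0$, as $\frac\pi2\sqrt{\kappa/\lambda_F}$ if $\lambda_G=0$, and as $\infty$ in the convex case. There are three regimes.

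\subsubsection{The subcritical case}
For $T<T_*$, Theorem \ref{thm.sub} proves \eqref{JLbound} with an explicit constant and for arbitrary square-integrable initial states. If the Lagrangians are quadratic, the constant is optimal and involves no upper bound on any Hessian. For example, if $L^i=|a|^2/2$, $F=0$ and the initial states are deterministic, then
\begin{equation}\label{intro.CH}
\vd-V\le\frac n2\Big(\frac{T}{1-\lambda_GT}\Big)^2\sum_{i<j}\|D_{ij}G\|_\infty^2 .
\end{equation}
For general Lagrangians there is one further factor, which is linear in the upper bounds on the diagonal blocks of the Hessians. Linear growth cannot be improved.

\subsubsection{The critical case}
At $T=T_*$ the bound \eqref{JLbound} fails. For costs which are Lipschitz in each state, Theorem \ref{thm.crit} shows that
\[
\vd-V\le C\big(\rho\log(e+1/\rho)+\sqrt{c_0\rho}\big),\qquad c_0=\max_i\Var(\xi^i),
\]
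throughout $T\le T_*$. Both terms are needed at $T=T_*$.

\subsubsection{The supercritical case}
For $T>T_*$ one might expect only the rate to deteriorate. In fact the conclusion is lost altogether. For every such choice of parameters, Theorem \ref{thm.super} constructs smooth Lipschitz costs with cross-derivatives $O(n^{-2})$ and $\vd-V\ge\kappa/20$. The interaction in this example is convex, and only the one-body costs are not. Thus, among Lipschitz costs, \emph{small cross-derivatives force distributed controls to be nearly optimal if and only if $T\le T_*$.}

\subsection{Earlier work}

For quadratic $L^i$ and convex costs, \cite[Corollary 4.7]{JL} avoids the exponential constant, and gives twice the right-hand side of \eqref{intro.CH}. In the Cole--Hopf case ($F=0$ and $L^i=|a|^2/2$) with $d=1$, the earlier result \cite[Theorem 1.1]{LMY} of Lacker, Mukherjee and Yeung gives twice \eqref{intro.CH} for all $T<T_*$. For non-convex costs, \cite[Theorem 7.2]{JL} compares the optimal controls of the two problems, assuming a Poincar\'e inequality for the optimal state and $\frac12\lambda_FT^2+\lambda_GT<\kappa$. This last condition implies $T<T_*$, and is equivalent to it when $\lambda_F=0$. Cirant, Jackson and Redaelli \cite{CJR} compare distributed and other equilibria of semi-monotone games, and Devey \cite{Dev} treats convex interactions through the controls. We know of no earlier result for general costs in the critical or supercritical regime.

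With more structure, convexity is not needed for a mean field approximation. This is so for symmetric costs \cite{DDJ,Mun} and for Gibbs measures with quadratic interactions \cite{BM,Eld}. Theorem \ref{thm.super} shows that such results cannot be deduced from bounds on cross-derivatives alone. The logarithm at $T_*$ has counterparts in the critical Curie--Weiss model \cite{Eld} and in the vanishing viscosity rate of Chaintron and Daudin \cite{CD}.

\subsection{Ideas of the proofs}

We expand $J$ around the optimal distributed control. The first variation consists only of the fluctuations of $D_iF$ and $D_iG$ caused by the agents $j\ne i$. The same fluctuations appear in \cite{LMY} and in the proof of \cite[Theorem 4.9]{JL}. The second variation is bounded below by Jacobi's classical completion of the square. The main point is that a deviation made at time $t$ can exploit only the part of the fluctuations which is known at time $t$. Keeping track of this gives the optimal constant. At $T=T_*$, with deterministic initial states, the known part has variance of order $t$, while the modulus of convexity is of order $t^2$. The integral of their ratio produces the logarithm.

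For $T>T_*$, the one-body costs can push every agent far to the left or to the right. We then reward sign patterns close to an error-correcting code. A central planner gains the entropy of the code, much as in the random energy model \cite{Der}, while independent agents must settle on a single codeword.

\subsection{Outlook}
For non-quadratic Lagrangians we find the order of growth of the best constant, but not its exact value. Our supercritical example is neither symmetric nor pairwise, so it says nothing about those classes. Coupled dynamics and common noise are not considered.

\subsection{Organization of the paper}
Section \ref{sec.setup} contains the assumptions. Section \ref{sec.main} states the results and proves the upper bounds. Section \ref{sec.sharp} shows that they are sharp, and Section \ref{sec.super} treats $T>T_*$. Results of \cite{JL} are numbered as in its arXiv version of January 2023.

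\section{Notation and problem formulation}\label{sec.setup}

\subsection{Probabilistic set-up}
The $\xi^i$ are square-integrable. Let $\FF^i=(\F^i_t)$ be the augmented filtration of $(\xi^i,W^i)$, and let $\FF=(\F_t)$ be the one generated by all of them. We write $\sA$ for the Hilbert space of square-integrable $\FF$-progressive controls, and $\ad$ for the closed subspace in which each $\alpha^i$ is $\FF^i$-progressive. Then $V=\inf_{\sA}J$ and $\vd=\inf_{\ad}J$.

The symbol $|\cdot|$ denotes the Euclidean or Frobenius norm, $\|\cdot\|_\infty$ its supremum, and $\|\cdot\|$ the norm of $L^2(\Omega)$. The variance of a vector is the trace of its covariance. We write $D_i$ for the gradient in $x^i$, $D_{ij}$ for the blocks of the Hessian, and $H(\cdot\,|\,\cdot)$ for relative entropy.

\subsection{Assumptions}

The first assumption is always in force. When $\lambda_F=\lambda_G=0$ it is implied by \cite[Assumption 3.1]{JL}, with $\kappa$ equal to the constant $C_L$ there.

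\begin{assumption}\label{A}
The functions $L^i$, $F$, $G$ are $C^2$ with bounded second derivatives. For some $\kappa>0$ and $\lambda_F,\lambda_G\ge0$, each $L^i(x,a)-\frac\kappa2|a|^2$ is jointly convex, $nD^2F\ge-\lambda_FI$, and $nD^2G\ge-\lambda_GI$.
\end{assumption}

The second is used only where stated. It is similar to the hypotheses of \cite[Proposition 7.3]{JL}.

\begin{assumption}\label{B}
For every $i$, the quantities $|D_xL^i|$, $|D_aL^i(\cdot,0)|$, $|D_{xa}L^i|_{\op}$, $n|D_iF|$, $n|D_iG|$ and $n|D_{ii}G|_{\op}$ are bounded by a constant $C_0$.
\end{assumption}

\begin{remark}
The values $V$ and $\vd$ agree with those defined in \cite{JL} through feedback controls. An admissible feedback defines a control in our sense. Conversely, approximate a control by bounded ones, and replace $\alpha^i_t$ by $\E[\alpha^i_t\,|\,\bX_t]$, or by $\E[\alpha^i_t\,|\,X^i_t]$ in the distributed case. The resulting SDE is strongly well posed \cite{Ver} and has the same time marginals \cite[Corollary 3.7]{BS}. Its cost is no larger, by convexity in $a$. This is the argument used for \cite[Lemma 6.2]{JL}.
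\end{remark}

\subsection{The critical horizon}
Put $\omega=\sqrt{\lambda_F/\kappa}$ and
\[
\phi(t)=\cos(\omega(T-t))-\frac{\lambda_G}{\kappa}\,\frac{\sin(\omega(T-t))}{\omega},
\]
with the limiting interpretation if $\omega=0$. Thus $\kappa\phi''=-\lambda_F\phi$, $\phi(T)=1$ and $\kappa\phi'(T)=\lambda_G$. We have $\phi>0$ on $[0,T]$ exactly when $T<T_*$, and $\phi(0)=0$ when $T=T_*$. For $T\le T_*$ we have $\omega T\le\pi/2$, the function $\phi$ is concave and nondecreasing, and
\begin{equation}\label{phibounds}
t/T\le\phi(t)\le1 .
\end{equation}

Let $T<T_*$. For a path $\eta\in H^1([r,T])$ we always write $z=\eta/\phi$. The equation for $\phi$ gives
$\kappa|\dot\eta|^2-\lambda_F|\eta|^2=\kappa\phi^2|\dot z|^2+\frac{d}{dt}(\kappa\phi\phi'|z|^2)$, and hence
\begin{equation}\label{jacobi}
Q_r(\eta):=\int_r^T\big(\kappa|\dot\eta|^2-\lambda_F|\eta|^2\big)dt-\lambda_G|\eta_T|^2
=\kappa\int_r^T\phi^2|\dot z|^2dt-\kappa\frac{\phi'(r)}{\phi(r)}|\eta_r|^2 .
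\end{equation}
On paths with $\eta_r=0$, this form is equivalent to $\int_r^T|\dot\eta|^2dt$. The second variation of $nJ$ is at least $\E Q_0$, so $J$ is strongly convex on $\sA$. It therefore has a unique minimizer over $\sA$, and a unique minimizer $\oa$ over $\ad$. We denote the state process of $\oa$ by $\oX$.

\section{Near-optimality of distributed controls}\label{sec.main}

\subsection{Statements of the main results}

\begin{convention}\label{conv}
Let
\[
C_S=\max_i\Big(n\sup|D_{ii}G|_{\op}+T\big(n\sup|D_{ii}F|_{\op}+\sup|D_{xx}L^i|_{\op}\big)\Big).
\]
Set $K=1$ if, for every $i$, $D_{xa}L^i=0$ and $D_{aa}L^i$ is everywhere a scalar matrix. This covers $L^i=\frac\kappa2|a|^2+\ell^i(x)$, and all $L^i=\ell_1^i(a)+\ell^i_2(x)$ when $d=1$. Otherwise set $K=4+2TC_S/\kappa$.

The quantities $c_0,h_F,h_G$ may be chosen in either of two ways.
\begin{enumerate}
\item[(V)] $c_0=\max_i\Var(\xi^i)$, $\ h_F(s)^2=\sum_{i\ne j}\|D_{ij}F\|_\infty^2$, and $h_G^2=\sum_{i\ne j}\|D_{ij}G\|_\infty^2$.
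\item[(P)] The law of each $\xi^i$ satisfies a Poincar\'e inequality with constant $c_0$, and
\[
h_F(s)^2=\sum_{i\ne j}\E|D_{ij}F(\oX_s)|^2,\qquad h_G^2=\sum_{i\ne j}\E|D_{ij}G(\oX_T)|^2.
\]
\end{enumerate}
For $T<T_*$, put $\gamma(t)=c_0\phi(0)^{-2}+\int_0^t\phi(r)^{-2}dr$.
\end{convention}

\begin{theorem}\label{thm.sub}
Suppose Assumption \ref{A} holds and $T<T_*$. With either choice in Convention \ref{conv},
\begin{equation}\label{main}
0\le\vd-V\le\frac{Kn}{2\kappa}\int_0^T\frac{\gamma(t)}{\phi(t)^2}\Big(h_G+\int_t^T\phi(s)^2h_F(s)\,ds\Big)^2dt .
\end{equation}
\end{theorem}

In the convex case $\phi\equiv1$, and for every $T$ we obtain
\[
\vd-V\le\frac{Kn}{2\kappa}\int_0^T(c_0+t)\Big(h_G+\int_t^Th_F(s)\,ds\Big)^2dt .
\]
Besides the gains already mentioned, this differs from \cite[Theorem 4.5]{JL} in two respects. The expectations in (P) are taken along $\oX$, rather than along an auxiliary McKean--Vlasov process. Also, $1/\kappa$ replaces the bound on the second derivative of the Hamiltonian in the momentum. These two numbers agree, for the best choice of $\kappa$, when $D_{xa}L^i=0$.

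\begin{theorem}\label{thm.crit}
Suppose Assumptions \ref{A} and \ref{B} hold and $T\le T_*$. Let $\rho$ be as in \eqref{rho} and $c_0=\max_i\Var(\xi^i)$. Then, for a constant $C$ depending only on $(T,\kappa,C_0)$,
\[
\vd-V\le C\big(\rho\log(e+1/\rho)+\sqrt{c_0\rho}\big).
\]
\end{theorem}

\begin{theorem}\label{thm.super}
Let $\kappa>0$, $\lambda_F,\lambda_G\ge0$ and $T>T_*$. Take $d=1$, $L^i=\kappa a^2/2$ and $\xi^i=0$. There are $C_0<\infty$, smooth bounded functions $f_0,g_0$ on $\R$, and smooth convex functions $\Psi_n$ on $\R^n$, bounded below, with the following property. For all large $n$, the costs
\[
F(\bx)=\frac1n\sum_{i=1}^nf_0(x^i),\qquad G(\bx)=\frac1n\sum_{i=1}^ng_0(x^i)+\Psi_n(\bx)
\]
satisfy Assumptions \ref{A} and \ref{B} and $\|D_{ij}G\|_\infty\le C_0/n^2$ for $i\ne j$, and yet $\vd-V\ge\kappa/20$.
\end{theorem}

The two upper bounds are sharp in the following sense.

\begin{proposition}\label{prop.sharp}
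\begin{enumerate}[(i)]
\item For all $\kappa,\lambda_F,\lambda_G$, $T<T_*$ and $c_0\ge0$, and any prescribed ratio $h_F:h_G$, there are examples with $K=1$ in which the ratio of $\vd-V$ to the right-hand side of \eqref{main} is arbitrarily close to $1$.
\item There is a universal $c>0$ and there are convex examples with $d=2$, $T=\kappa=1$ and arbitrarily large $C_S$, for which \eqref{main} fails if $K$ is replaced by $cC_S$.
\item Let $T=T_*<\infty$. There are costs satisfying Assumptions \ref{A} and \ref{B} uniformly in $n$, with $\rho\asymp1/n$, such that
\[
\vd-V\ge\frac{\kappa\log n}{2n}-\frac Cn\quad\text{if }\xi^i=0,\qquad
\vd-V\ge\frac c{\sqrt n}-\frac Cn\quad\text{if }\xi^i\sim N(0,1).
\]
Here $c,C>0$ do not depend on $n$.
\end{enumerate}
\end{proposition}

\subsection{The single-agent problems}\label{sec.single}

In this subsection and the next, $T<T_*$. Fix $i$. Averaging out the other agents gives the costs
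\[
f^i_t(x)=n\E F(\overline X^1_t,\dots,x,\dots,\overline X^n_t),\qquad
g^i(x)=n\E G(\overline X^1_T,\dots,x,\dots,\overline X^n_T),
\]
with $x$ in position $i$. Put $c_t(x,a)=L^i(x,a)+f^i_t(x)$. For $r\in[0,T]$ and $\zeta\in L^2(\F_r)$, consider the problem of minimizing
\[
\E\Big[\int_r^Tc_s(X_s,a_s)\,ds+g^i(X_T)\Big],\qquad X_s=\zeta+\int_r^sa_u\,du+W^i_s-W^i_r,
\]
over square-integrable $\FF$-progressive $a$. It is strongly convex by \eqref{jacobi}. Its unique minimizer is characterized by the vanishing of the first variation, that is, by
\begin{equation}\label{MP}
D_aL^i(X_s,a_s)+Y_s=0,\qquad Y_s=\E\Big[Dg^i(X_T)+\int_s^TD_xc_u(X_u,a_u)\,du\,\Big|\,\F_s\Big].
\end{equation}

Suppose that $(r,\zeta)=(0,\xi^i)$, or that $\zeta$ is deterministic. Minimizing only over controls adapted to $\zeta$ and $W^i-W^i_r$ gives \eqref{MP} in that smaller filtration. By independence the conditional expectation is the same in $\FF$, so the minimizer is the same. This has two consequences. First, $\overline\alpha^i$, which is optimal among $\FF^i$-progressive controls, satisfies \eqref{MP} with $(r,\zeta)=(0,\xi^i)$. Second, when $\zeta=x$, the quantity $w^i(r,x):=Y_r$ is deterministic. We write $X^{i,r,x}$ for the corresponding optimal state, and define $b^i$ by
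\begin{equation}\label{bdef}
D_aL^i(x,b^i(r,x))+w^i(r,x)=0 .
\end{equation}

\begin{lemma}\label{lem.flow}
The functions $w^i$ and $b^i$ are continuous, and Lipschitz in $x$ uniformly in time. The processes $\overline X^i$ and $X^{i,r,x}$ solve $dX_s=b^i(s,X_s)ds+dW^i_s$. For $r\le s$,
\begin{equation}\label{flow}
\E|X^{i,r,x}_s-X^{i,r,y}_s|^2\le K\frac{\phi(s)^2}{\phi(r)^2}|x-y|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Take two solutions of \eqref{MP} starting at time $r$, and let $\eta$ and $\Delta Y$ be the differences of their states and adjoint processes. Let $S_u$ and $S$ be the averages of $D^2c_u$ and $D^2g^i$ along the segments joining the two solutions. For adapted paths $\theta,\theta'\in L^2(\Omega;H^1([s,T]))$, define the symmetric form
\[
\mathcal B_s(\theta,\theta')=\E\Big[\theta_T^\top S\theta'_T+\int_s^T(\theta_u,\dot\theta_u)^\top S_u(\theta'_u,\dot\theta'_u)\,du\,\Big|\,\F_s\Big].
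\]
Then $\mathcal B_s(\theta,\theta)\ge\E[Q_s(\theta)\,|\,\F_s]$. Writing $\theta_u=\theta_s+\int_s^u\dot\theta$ and using \eqref{MP}, we find
$\mathcal B_s(\eta,\theta)=\Delta Y_s\cdot\theta_s$.

Let $v$ be the constant path equal to $\eta_s$. Since $v-\eta$ vanishes at time $s$, we have $\mathcal B_s(\eta,v-\eta)=0$ and $\mathcal B_s(v-\eta,v-\eta)\ge0$. Hence $\mathcal B_s(\eta,\eta)\le\mathcal B_s(v,v)\le C_S|\eta_s|^2$, and so
\begin{equation}\label{sandwich}
\E[Q_s(\eta)\,|\,\F_s]\le\Delta Y_s\cdot\eta_s\le C_S|\eta_s|^2 .
\end{equation}

By \eqref{jacobi} and \eqref{sandwich}, the optimal control is a Lipschitz function of $\zeta$ in $L^2$, uniformly in $r$. The same is then true of $Y_r$, so $w^i$ is Lipschitz in $x$. If $\zeta$ takes finitely many values, pasting solutions of \eqref{MP} gives $Y_r=w^i(r,\zeta)$. By approximation this holds for all $\zeta$. The restriction of a solution to $[s,T]$ is again a solution, so $Y_s=w^i(s,X_s)$ and $a_s=b^i(s,X_s)$. Taking expectations in $Y_s=w^i(s,X_s)$ shows that $w^i$ is continuous in time. The regularity of $b^i$ follows from \eqref{bdef} and $D_{aa}L^i\ge\kappa I$.

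It remains to prove \eqref{flow}, so let $\eta_r=x-y$. Put $I(r)=\int_r^T\phi^{-2}$. Cauchy--Schwarz, \eqref{jacobi} and \eqref{sandwich} give
\[
\E|z_s-z_r|^2\le I(r)\,\E\int_r^T\phi^2|\dot z|^2du\le\Big(\frac{C_S}\kappa\phi(r)^2I(r)+\phi(r)\phi'(r)I(r)\Big)|z_r|^2 .
\]
Since $\phi$ is nondecreasing, $\phi^2I\le T$. Moreover $\phi(r)I(r)=\sin(\omega(T-r))/\omega$, because both sides solve the equation for $\phi$ with the same data at $T$. Differentiating gives $\phi\phi'I=1-\phi\cos(\omega(T-r))\le1$. Thus $\E|z_s|^2\le(4+2TC_S/\kappa)|z_r|^2$, which is \eqref{flow} in the general case.

In the case $K=1$, \eqref{MP} gives $\Delta Y_s=-A_s\dot\eta_s$ for a scalar $A_s\ge\kappa$. By \eqref{jacobi} and \eqref{sandwich}, $\Delta Y_s\cdot\eta_s\ge-\kappa(\phi'/\phi)|\eta_s|^2$. As $\phi'\ge0$, it follows that $\dot\eta\cdot\eta\le(\phi'/\phi)|\eta|^2$. Hence $|z|$ is nonincreasing.
\end{proof}

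\subsection{A variance inequality}

Define $(\R^d)^n$-valued random variables $e^F_s$ and $e^G$ by
\[
e^{F,i}_s=nD_iF(\oX_s)-Df^i_s(\overline X^i_s),\qquad e^{G,i}=nD_iG(\oX_T)-Dg^i(\overline X^i_T).
\]
The next lemma bounds the part of them which is known at time $t$. Its proof is a version of the usual semigroup proof of the Poincar\'e inequality (see \cite{CG}), stopped at time $t$.

\begin{lemma}\label{lem.var}
Fix $s\le T$. Let $k$ be continuous on $[0,s]$, and suppose that $\E|X^{i,r,x}_s-X^{i,r,y}_s|^2\le k(r)|x-y|^2$ for all $i,x,y$ and $r\le s$. Then, for $t\le s$,
\[
\big\|\E[e^F_s\,|\,\F_t]\big\|^2\le n^2\Big(c_0k(0)+\int_0^tk(r)\,dr\Big)h_F(s)^2 .
\]
If $s=T$, the same holds with $e^G$ and $h_G$.
\end{lemma}

\begin{proof}
Let $\varphi:(\R^d)^n\to\R^d$ be $C^1$ with bounded derivative. Write $\bX^{r,\bx}=(X^{i,r,x^i})_{i\le n}$ and
\[
u_r(\bx)=\E\varphi(\bX^{r,\bx}_s),\qquad v_r(\bx)=\E|D\varphi(\bX^{r,\bx}_s)|^2 .
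\]
The functions $u_r$ are uniformly Lipschitz, and each $v_r$ is bounded and continuous. Applying Cauchy--Schwarz to difference quotients of each component gives $|Du_r|^2\le k(r)v_r$ almost everywhere.

Let $r_m=m\delta$ be a uniform partition of $[0,t]$. Since $u_r(\oX_r)=\E[\varphi(\oX_s)\,|\,\F_r]$ is a martingale,
\[
\Var\big(u_t(\oX_t)\big)=\Var\big(u_0(\bm\xi)\big)+\sum_m\E\,\Var\big(u_{r_{m+1}}(\oX_{r_{m+1}})\,\big|\,\F_{r_m}\big).
\]
Let $U_m=\oX_{r_m}+\bW_{r_{m+1}}-\bW_{r_m}$. Then $\sum_m\|\oX_{r_{m+1}}-U_m\|^2\le\delta\,\E\int_0^T|\oa_r|^2dr$. So replacing $\oX_{r_{m+1}}$ by $U_m$ changes the square root of the sum by $O(\sqrt\delta)$. After this replacement, the Gaussian Poincar\'e inequality bounds the $m$th term by $\delta\,k(r_{m+1})\E v_{r_{m+1}}(U_m)$. The flow started from $U_m$ at time $r_{m+1}$ is, at time $s$, within $O(\sqrt\delta)$ of $\oX_s$ in $L^2$. Thus $\E v_{r_{m+1}}(U_m)\to\E|D\varphi(\oX_s)|^2$ uniformly in $m$, and we obtain
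\begin{equation}\label{varphi}
\Var\big(\E[\varphi(\oX_s)\,|\,\F_t]\big)\le\Var\big(u_0(\bm\xi)\big)+\E|D\varphi(\oX_s)|^2\int_0^tk(r)\,dr .
\end{equation}

Under (P), the tensorized Poincar\'e inequality, applied to mollifications of $u_0$, gives $\Var(u_0(\bm\xi))\le c_0k(0)\E|D\varphi(\oX_s)|^2$. Under (V), note that $u_0$ is $\sqrt{k(0)}\|D_j\varphi\|_\infty$-Lipschitz in $x^j$. The Efron--Stein inequality then gives $\Var(u_0(\bm\xi))\le c_0k(0)\sum_j\|D_j\varphi\|_\infty^2$.

Finally, let $\varphi_y$ be $nD_iF$ with its $i$th argument frozen at $y$, so that $D_i\varphi_y=0$. By Jensen's inequality and the independence of the agents,
\[
\big\|\E[e^{F,i}_s\,|\,\F_t]\big\|^2\le\big\|\E[e^{F,i}_s\,|\,\F_t\vee\F^i_T]\big\|^2=\int\Var\big(\E[\varphi_y(\oX_s)\,|\,\F_t]\big)\,\mathbb P(\overline X^i_s\in dy).
\]
Apply \eqref{varphi} and sum over $i$. The argument for $G$ is the same.
\end{proof}

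\subsection{Proof of Theorem \ref{thm.sub}}

Let $\bm\alpha\in\sA$ have state $\bX$, and put $\eta=\bX-\oX$, so that $\eta_0=0$. By \eqref{MP}, the first variation of $nJ$ at $\oa$ would vanish if $nD_iF(\oX_s)$ and $nD_iG(\oX_T)$ were replaced by $Df^i_s(\overline X^i_s)$ and $Dg^i(\overline X^i_T)$. It therefore equals
\[
\ell(\eta):=\E\Big[\int_0^T\eta_s\cdot e^F_s\,ds+\eta_T\cdot e^G\Big].
\]
Taylor's formula and \eqref{jacobi} give
\begin{equation}\label{taylor}
nJ(\bm\alpha)-nJ(\oa)\ge\ell(\eta)+\frac\kappa2\,\E\int_0^T\phi^2|\dot z|^2dt .
\end{equation}
Substitute $\eta_s=\phi(s)\int_0^s\dot z_t\,dt$. Since $\dot z$ is adapted,
\begin{equation}\label{Mdef}
\ell(\eta)=\E\int_0^T\dot z_t\cdot M_t\,dt,\qquad M_t:=\E\Big[e^G+\int_t^T\phi(s)e^F_s\,ds\,\Big|\,\F_t\Big].
\end{equation}
Minimizing the right-hand side of \eqref{taylor} pointwise in $\dot z$ yields
\begin{equation}\label{energy}
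\vd-V\le\mathcal E:=\frac1{2\kappa n}\int_0^T\frac{\|M_t\|^2}{\phi(t)^2}\,dt .
\end{equation}
By Lemma \ref{lem.flow}, Lemma \ref{lem.var} applies with $k(r)=K\phi(s)^2/\phi(r)^2$. For this choice $c_0k(0)+\int_0^tk=K\phi(s)^2\gamma(t)$. Minkowski's inequality gives
\begin{equation}\label{Mbound}
\|M_t\|\le n\sqrt{K\gamma(t)}\Big(h_G+\int_t^T\phi(s)^2h_F(s)\,ds\Big).
\end{equation}
Inserting this in \eqref{energy} proves \eqref{main}. \qed

\subsection{Proof of Theorem \ref{thm.crit}}

We may assume $T<T_*$. Indeed, adding $\frac\epsilon2|a|^2$ to each $L^i$ strictly increases a finite $T_*$ and preserves Assumption \ref{B}. Both values converge as $\epsilon\downarrow0$, and the constants below are locally uniform in $\kappa$. We may also assume $\rho>0$, by Theorem \ref{thm.sub}. We use choice (V), and $C$ depends only on $(T,\kappa,C_0)$.

\smallskip\noindent\textbf{Step 1: the controls are bounded.}
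Assumption \ref{B} bounds $Y$ in \eqref{MP} by $C_0(1+2T)$. Since $\kappa|a|\le|D_aL^i(x,a)|+C_0$, we get $|b^i|\le C$. The optimal full-information control $\bm\alpha$ satisfies the analogue of \eqref{MP}, so $|\alpha^i_t|\le C$ as well. For this control, \eqref{phibounds} shows that
\begin{equation}\label{zbound}
|\eta_t|\le|z_t|\le C\sqrt n\qquad\text{for all }t .
\end{equation}

\smallskip\noindent\textbf{Step 2: the flows are uniformly Lipschitz.}
The bound \eqref{flow} degenerates as $T\uparrow T_*$, so we use the smoothing effect of the noise instead. By \eqref{MP},
\[
w^i(r,x)=\E\Big[Dg^i(X^{i,r,x}_T)+\int_r^Tq(s,X^{i,r,x}_s)\,ds\Big],\qquad q(s,x):=D_xc_s(x,b^i(s,x)).
\]
Here $|q|\le2C_0$, and $Dg^i$ is $C_0$-Lipschitz. Mollify $b^i$, $q$ and $Dg^i$ in $x$, and let $u$ be the component of the resulting expectation along a unit vector. The heat semigroup satisfies $\|DP_t\psi\|_\infty\le t^{-1/2}\|\psi\|_\infty$. So Duhamel's formula for the backward Kolmogorov equation gives
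\[
\|Du(r)\|_\infty\le C_0+\int_r^T\frac{C\|Du(s)\|_\infty+2C_0}{\sqrt{s-r}}\,ds .
\]
By the singular Gronwall inequality, $\|Du\|_\infty\le C$. Removing the mollification, we see that $w^i$ is $C$-Lipschitz in $x$. By \eqref{bdef}, so is $b^i$. Hence Lemma \ref{lem.var} applies with $k\equiv C$, and
\begin{equation}\label{Mcrit}
\|e^F_t\|^2+\|M_t\|^2\le Cn\rho\,(c_0+t).
\end{equation}

\smallskip\noindent\textbf{Step 3: cutting off the small times.}
Let $0<\delta\le T$. Using $\eta_s=\phi(s)(z_\delta+\int_\delta^s\dot z)$ for $s\ge\delta$, we write
\[
\ell(\eta)=\E\int_0^\delta\eta_s\cdot e^F_s\,ds+\E[z_\delta\cdot M_\delta]+\E\int_\delta^T\dot z_t\cdot M_t\,dt .
\]
By \eqref{zbound} and \eqref{Mcrit}, the first two terms are at least $-Cn\sqrt{\rho(c_0+\delta)}$. We absorb the third into the quadratic term of \eqref{taylor}, and use $\phi(t)\ge t/T$. This gives
\[
\vd-V\le C\sqrt{\rho(c_0+\delta)}+C\rho\int_\delta^T\frac{c_0+t}{t^2}\,dt .
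\]
Take $\delta=\min(T,\rho+\sqrt{c_0\rho})$. Then $\sqrt{\rho\delta}\le\rho+\sqrt{c_0\rho}$. If $\delta<T$, the last term is at most $C\sqrt{c_0\rho}+C\rho\log(T/\rho)$, and otherwise it vanishes. \qed

\section{Sharpness of the estimates}\label{sec.sharp}

This section proves Proposition \ref{prop.sharp}.

\subsection{The optimal constant}
Take $n=2$, $d=1$, $L^i=\kappa a^2/2$ and $\xi^i\sim N(0,c_0)$. For $\beta_F,\beta_G\ge0$, not both zero, let
\[
nF=-\tfrac{\lambda_F}2|\bx|^2+\tfrac{\epsilon\beta_F}2(x^1+x^2)^2,\qquad nG=-\tfrac{\lambda_G}2|\bx|^2+\tfrac{\epsilon\beta_G}2(x^1+x^2)^2 .
\]
Then $nh_F=\sqrt2\epsilon\beta_F$ and $nh_G=\sqrt2\epsilon\beta_G$. The two sides of \eqref{taylor} differ by $O(\epsilon)\E\int|\dot z|^2$. The choice $\dot z=-M/(\kappa\phi^2)$ therefore shows that $\vd-V\ge(1-O(\epsilon))\mathcal E$.

For $\epsilon=0$, one checks from \eqref{MP} that the optimal feedback is $x\phi'(t)/\phi(t)$. The optimal states are then $\phi(t)Z^i_t$, where $Z^i_t=\xi^i/\phi(0)+\int_0^t\phi^{-1}dW^i$ is a martingale with variance $\gamma(t)$. By strong convexity, $\oX$ converges in $L^2$ to this process as $\epsilon\downarrow0$, uniformly in time. Hence, for $j\ne i$,
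\[
M^i_t=\epsilon\Big(\beta_G+\beta_F\int_t^T\phi^2\Big)Z^j_t+o(\epsilon)\quad\text{in }L^2,
\]
uniformly in $t$. So \eqref{Mbound} is asymptotically an equality, which proves (i).

\subsection{The factor $K$}
Take $n=d=2$, $T=\kappa=1$, $\xi^i=0$ and $F=0$. For $N\ge1$ and $0<\epsilon\le1$, let
\[
L^1=\tfrac12(a_1^2+N^2a_2^2),\qquad L^2=\tfrac12|a|^2,\qquad nG=\tfrac12(x^1_1-Nx^1_2)^2+\tfrac\epsilon2(x^1_1+x^2_1)^2 .
\]
Here subscripts denote coordinates. We have $C_S\asymp N^2$, and the right-hand side of \eqref{main} is $K\epsilon^2/4$.

For $\epsilon=0$, \eqref{MP} shows that the first agent's optimal control is $(-y_t,y_t/N)$, where
\[
y_t=\int_0^t\frac{dW^1_{r,1}-N\,dW^1_{r,2}}{3-2r}.
\]
The first coordinate of its terminal state is $W^1_{1,1}-\int_0^1y_t\,dt$. In the martingale representation of this variable, the integrand against $W^1_{\cdot,2}$ is $N(1-r)/(3-2r)$. For $\epsilon>0$, the second agent's component $M^{(2)}_t$ of $M_t$ has norm $\epsilon\,\Var(\E[\overline X^1_{1,1}\,|\,\F_t])^{1/2}$. Consequently $\int_0^1\|M^{(2)}_t\|^2dt\ge c\epsilon^2N^2$ for small $\epsilon$, with $c>0$ universal.

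Now add $-M^{(2)}/2$ to the second agent's control. The second variation of $nJ$ in this direction is at most $(1+\epsilon)\E\int|\dot\eta|^2$. By \eqref{Mdef}, $nJ$ decreases by at least $\frac14\int_0^1\|M^{(2)}_t\|^2dt$. This proves (ii).

\subsection{The critical rates}\label{sec.critex}
Dividing all costs by $\kappa$, we may assume $\kappa=1$. Take $d=1$ and $L^i=a^2/2$. For $\xi^i=0$ and smooth Lipschitz costs bounded below, the Cole--Hopf formula states that
\begin{equation}\label{CH}
nV=-\log\E\exp\Big(-n\int_0^TF(\bW_t)\,dt-nG(\bW_T)\Big).
\end{equation}
Let $\zeta\ge0$ be a smooth even function of compact support, equal to $1$ on $[-1,1]$ and nonincreasing on $[0,\infty)$. Put $\chi(y)=\int_0^yu\zeta(u)\,du$. Then $\chi''\le1$ and $0\le\chi(y)\le y^2/2$, with $\chi(y)=y^2/2$ on $[-1,1]$.

Write $\langle\bx\rangle=\frac1n\sum_ix^i$, and take
\[
F(\bx)=-\lambda_F\chi(\langle\bx\rangle),\qquad G(\bx)=-\lambda_G\chi(\langle\bx\rangle).
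\]
Both assumptions hold uniformly in $n$, and $\rho\asymp1/n$. For scalar paths, define $q(y,\tilde y)=\lambda_F\int_0^Ty\tilde y\,dt+\lambda_Gy_T\tilde y_T$ and $q(y)=q(y,y)$. Letting $\kappa\downarrow1$ in \eqref{jacobi}, and integrating by parts, we obtain
\begin{equation}\label{qfacts}
q(y)\le\int_0^T\dot y^2dt\quad\text{if }y_0=0,\qquad\qquad q(\phi,y)=\phi'(0)y_0+\int_0^T\phi'\,dy .
\end{equation}
In particular $q(\phi)=\int_0^T(\phi')^2$, since $\phi(0)=0$.

\smallskip\noindent\textbf{The distributed value.}
Let $\bm\alpha\in\ad$. The initial states are centered in both cases. By independence and \eqref{qfacts},
\begin{align*}
\E q(\langle\bX\rangle)&=q(\E\langle\bX\rangle)+\frac1{n^2}\sum_i\E q(X^i-\E X^i)\\
&\le\frac1n\sum_i\int_0^T\Big(|\E\alpha^i_t|^2+\frac2n\Var(\alpha^i_t)\Big)dt+\frac2n\E q(\xi^1+W^1).
\end{align*}
Also $J(\bm\alpha)\ge\frac1{2n}\E\int|\bm\alpha|^2-\frac12\E q(\langle\bX\rangle)$. Thus $\vd\ge-C/n$ for $n\ge2$.

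\smallskip\noindent\textbf{The full-information value for $\xi^i=0$.}
Let $B=\sqrt n\langle\bW\rangle$, a standard Brownian motion. Put $\hat\phi=\phi/\sqrt{q(\phi)}$, $Z=\int_0^T\hat\phi'dB$ and $B^\perp=B-Z\hat\phi$. Then $Z$ is standard Gaussian and independent of $B^\perp$. By \eqref{qfacts}, $q(\hat\phi,B^\perp)=0$, and so $q(B)\ge Z^2$. Therefore \eqref{CH} gives, for large $n$,
\[
e^{-nV}\ge\E\big[e^{Z^2/2};\ \|B^\perp\|_\infty\le\sqrt n/2,\ |Z|\,\|\hat\phi\|_\infty\le\sqrt n/2\big]\ge c\sqrt n .
\]
That is, $V\le-\frac{\log n}{2n}+\frac Cn$.

\smallskip\noindent\textbf{The full-information value for $\xi^i\sim N(0,1)$.}
Let every agent use the control $\sigma\phi'(t)$, where $\sigma=\mathrm{sign}\langle\bm\xi\rangle$. Then $\langle\bX\rangle=\sigma\phi+R$ with $R=\langle\bm\xi+\bW\rangle$. We have $\chi(y+u)\ge y^2/2+yu-Cu^2$ for $|y|\le1$. By \eqref{qfacts},
\[
V\le-\E[\sigma q(\phi,R)]+C\,\E q(R)\le-\phi'(0)\,\E|\langle\bm\xi\rangle|+C/n .
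\]
Since $\phi'(0)>0$, this completes the proof of (iii). \qed

\section{Beyond the critical horizon}\label{sec.super}

\subsection{An interaction built from a code}

\begin{lemma}\label{lem.code}
There are a constant $A$ and smooth functions $u_n:\R^n\to[0,2n]$ such that
\[
|D_iu_n|+|D_{ii}u_n|\le A,\qquad|D_{ij}u_n|\le A/n\ \ (i\ne j),\qquad D^2u_n(\bx)\le A\,\mathrm{diag}\big(1_{\{|x^i|\le1\}}\big),
\]
and such that the following holds for all large $n$. If $\nu$ is a symmetric atomless probability measure on $\R$ with $\nu([-1,1])\le1/100$, and $Q$ is any product probability measure on $\R^n$, then
\begin{equation}\label{codegap}
\log\int e^{u_n}d\nu^{\otimes n}\ge\frac n{20}+\int u_n\,dQ-H(Q\,|\,\nu^{\otimes n}).
\end{equation}
\end{lemma}

\begin{proof}
We use the Gilbert--Varshamov construction. Let $\mathcal C\subset\{-1,1\}^n$ be a maximal set whose elements are at Hamming distance at least $n/4$ from one another. The balls of radius $n/4$ around them cover the cube. By Hoeffding's inequality each has uniform measure at most $e^{-n/8}$, so $|\mathcal C|\ge e^{n/8}$.

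Let $\theta:\R\to[-1,1]$ be smooth, odd and nondecreasing, with $\theta=1$ on $[1,\infty)$. For $c\in\mathcal C$, put
\[
d_c(\bx)=\frac1{2n}\sum_i|\theta(x^i)-c^i|=\frac1{2n}\sum_i\big(1-c^i\theta(x^i)\big).
\]
Changing one coordinate changes $d_c$ by at most $1/n$, and $d_c+d_{c'}\ge1/4$ for $c\ne c'$. Let $r=1/400$, and let $\beta:\R\to[0,1]$ be smooth, with $\beta(0)=1$ and $\beta=0$ on $[r,\infty)$. Define
\[
u_n=2n\sum_{c\in\mathcal C}\beta(d_c).
\]
Near any point at most one term is nonzero. For that term, $D_iu_n=-\beta'(d_c)c^i\theta'(x^i)$ and
\[
D_{ij}u_n=\frac1{2n}\beta''(d_c)c^ic^j\theta'(x^i)\theta'(x^j)-1_{\{i=j\}}\beta'(d_c)c^i\theta''(x^i).
\]
As $\theta'$ and $\theta''$ vanish outside $[-1,1]$, the derivative bounds follow.

The sets $\{c^ix^i>1\text{ for all }i\}$, for $c\in\mathcal C$, are disjoint. Each has $\nu^{\otimes n}$-measure at least $(0.99/2)^n$, and $u_n=2n$ on each. Hence
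\[
\log\int e^{u_n}d\nu^{\otimes n}\ge n\big(2-\log2+\tfrac18-0.011\big).
\]
Since $\frac18-0.011-0.06>\frac1{20}$, it suffices to prove that, for large $n$,
\begin{equation}\label{prodbound}
\int u_n\,dQ-H(Q\,|\,\nu^{\otimes n})\le n(2-\log2+0.06).
\end{equation}

Put $\Delta=\min_cd_c$. If $Q(\Delta<r)\le1/2$, then $\int u_n\,dQ\le n$ and \eqref{prodbound} holds. Suppose then that $Q(\Delta<r)>1/2$. The bounded differences inequality \cite[Theorem 6.2]{BLM} bounds each of the probabilities $Q(\pm(\Delta-\int\Delta\,dQ)\ge r/2)$ by $e^{-nr^2/2}$. For large $n$ this forces $\int\Delta\,dQ<3r/2$, and therefore $Q(\Delta\ge2r)\le e^{-nr^2/2}$.

We claim that $Q$ is concentrated on just one of the disjoint sets $S_c=\{d_c<2r\}$. Take two independent samples from $Q$, and pass from the first to the second by replacing one coordinate at a time. Because $Q$ is a product measure, each of the $n+1$ points on this path has law $Q$. So, with probability at least $1-\epsilon_n$, where $\epsilon_n=(n+1)e^{-nr^2/2}$, all of them lie in $\bigcup_cS_c$. Consecutive points then lie in the same $S_c$, since $4r+1/n<1/4$. It follows that $\sum_cQ(S_c)^2\ge1-\epsilon_n$, and so $Q(S_c)\ge1-\epsilon_n$ for some $c$.

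On $S_c$, fewer than $4rn=n/100$ indices satisfy $c^ix^i\le0$. Under $\nu^{\otimes n}$ the signs of the coordinates are independent and uniform. The binary entropy of $1/100$, in natural logarithms, is less than $0.057$, so $\nu^{\otimes n}(S_c)\le2^{-n}e^{0.057n}$. By the data processing inequality,
\[
H(Q\,|\,\nu^{\otimes n})\ge Q(S_c)\log\frac1{\nu^{\otimes n}(S_c)}-\log2\ge n(\log2-0.06)
\]
for large $n$, uniformly in $Q$ and $\nu$. Together with $u_n\le2n$, this proves \eqref{prodbound}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.super}}

As before, we may assume $\kappa=1$. If $\omega T\ge\pi$, decrease $\lambda_F$ until $\omega T=3\pi/4$; this only strengthens Assumption \ref{A}. In all cases we then have $\omega T<\pi$ and $\phi(0)<0$, that is,
\begin{equation}\label{supercond}
\omega\cot(\omega T)<\lambda_G .
\end{equation}
Let $\psi(x)=3A\sqrt{1+x^2}$. This function is convex and Lipschitz, and $\psi''\ge A$ on $[-1,1]$. By Lemma \ref{lem.code},
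\[
\Psi_n(\bx):=\frac1n\sum_i\psi(x^i)-\frac1nu_n(\bx)
\]
is convex and bounded below. With $\chi$ as in Section \ref{sec.critex}, and $N$ to be chosen independently of $n$, set
\[
f_0(x)=-\lambda_FN^2\chi(x/N),\qquad g_0(x)=-\lambda_GN^2\chi(x/N).
\]
Assumptions \ref{A} and \ref{B} and the bound on $D_{ij}G$ then hold uniformly in $n$.

Let $W$ be a real Brownian motion, and define a finite symmetric measure on $\R$ by
\[
\mu_N(dx)=\E\Big[\exp\Big(-\int_0^Tf_0(W_t)\,dt-g_0(W_T)-\psi(W_T)\Big);\ W_T\in dx\Big].
\]
The functions $N^2\chi(x/N)$ are at most $x^2/2$, and converge to $x^2/2$ locally uniformly as $N\to\infty$. Let $\mu_\infty$ be the measure defined with this limit in their place. Since $\omega T<\pi$, Mehler's formula gives
\[
\mu_\infty(dx)=\Big(\frac{\omega}{2\pi\sin\omega T}\Big)^{1/2}\exp\Big(\frac{\lambda_G-\omega\cot\omega T}2\,x^2-\psi(x)\Big)dx .
\]
By \eqref{supercond}, $\mu_\infty(\R)=\infty$, so $\mu_N(\R)\to\infty$ by Fatou's lemma. On the other hand, $\mu_N([-1,1])\le\mu_\infty([-1,1])<\infty$. We may thus fix $N$ such that, with $Z=\mu_N(\R)$, the probability measure $\nu=\mu_N/Z$ satisfies $\nu([-1,1])\le1/100$.

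By \eqref{CH},
\[
nV=-n\log Z-\log\int e^{u_n}d\nu^{\otimes n}.
\]
Now let $\bm\alpha\in\ad$, and let $Q$ be the law of $\bX_T$, which is a product measure. By Girsanov's theorem, $\frac12\E\int_0^T|\bm\alpha_t|^2dt$ is at least the entropy of the law of $\bX$ relative to Wiener measure. Absorb the one-body costs $f_0$, $g_0$ and $\psi$ into the reference measure, and project to time $T$. This gives
\[
nJ(\bm\alpha)\ge-n\log Z+H(Q\,|\,\nu^{\otimes n})-\int u_n\,dQ .
\]
By \eqref{codegap}, the right-hand side is at least $nV+n/20$ for all large $n$. Hence $\vd-V\ge1/20$. \qed

\end{document}
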